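\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremIntro}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\MH}{\mathcal H}
\newcommand{\MS}{\mathcal S}
\newcommand{\MU}{\mathcal U}
\DeclareMathOperator{\EES}{EES}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Proj}{Proj}
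\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\hgt}{ht}

\title{Invariant systems of parameters for lattice polytopes\\ with arbitrary finite symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Clarke's criterion for an invariant system of parameters of an Ehrhart ring from groups of order two to all finite groups $G$ and all representation types. Our main result is a necessary and sufficient condition, in terms of the lattices spanned by the faces of the polytope, that is valid in every degree $m\ge |G|-1$. Clarke's theorem is the case $|G|=2$, $m=1$. The bound on the degree is optimal for every group of prime order. In degree one the same condition is exact for polytopes with long edges, but we show that it is insufficient in general for every group of order at least three. We therefore give a second criterion, in terms of Schubert classes, which is exact in degree one for every finite group and every polytope. We also show that parameters for the toric face ring of an invariant subdivision need not yield parameters for the Ehrhart ring, which settles the remaining implication in a question of Stapledon.
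\end{abstract}

\tableofcontents

\section{Introduction}

When a finite group $G$ acts on a lattice polytope $P$, it permutes the lattice points of each dilate. Stapledon \cite{Sta11} encodes these permutation representations in the \emph{equivariant $H^*$-series} $\varphi[t]$, a refinement of the $h^*$-polynomial whose coefficients are virtual characters. The algebraic proof that the $h^*$-polynomial is nonnegative divides the Ehrhart ring $S_P$ by a linear system of parameters. It carries over to $\varphi[t]$ provided that the parameters span a copy of the natural representation $\rho$ of $G$ \cite{Sta23}. Such parameters need not exist. For $|G|=2$, Clarke \cite[Theorem~4.2]{Cla26} proved that they exist exactly when $P$ has no \emph{obstructing face}. In this paper we treat every finite group.

\medskip\noindent\textbf{Brief setup.}
The polytope $P$ has dimension $n$ and lies at height one in $\RR^{n+1}$. Let $V$ be a representation of $G$ of dimension $n+1$. A \emph{system of parameters of degree $m$ and class $V$} is a copy $\Theta$ of $V$, consisting of forms of degree $m$ in the lattice points of $P$, such that $S_P/(\Theta)$ is finite-dimensional. For $m=1$ we call it an l.s.o.p.

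Let $H$ be a subgroup of $G$ and $\lambda\colon H\to\CC^*$ a character. We say that an $H$-invariant face $F$ is \emph{$(H,\lambda)$-twisted} if the lattice generated by the lattice points $u$ of $F$ has a character $\chi$ with $\chi(hu)=\lambda(h)\chi(u)$ for all such $u$ and all $h\in H$. Such a face is \emph{obstructing} if the dimension of its fixed part $F^H$ is at least the multiplicity $\langle\rho,\lambda\rangle_H$ of $\lambda$ in $\rho|_H$. For $|G|=2$ this is Clarke's notion.

\medskip\noindent\textbf{Counterexamples.}
One might hope that Clarke's theorem holds word for word with this definition. It does so for no larger group.

\begin{theoremIntro}[Theorem~\ref{thm:sharp}]
Every finite group of order at least three acts on a lattice polytope that has no obstructing face and no l.s.o.p.\ of class $\rho$. If $|G|$ is prime, the polytope can be chosen to have no system of parameters of class $\rho$ in any degree less than $|G|-1$.
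\end{theoremIntro}

\noindent\textbf{Overview and results.}
Section~\ref{sec:setup} contains the notation and Section~\ref{sec:known} the earlier work. The criteria are stated in Section~\ref{sec:main}. The first of them shows that Clarke's theorem does extend to all finite groups once its degree, one, is read as $|G|-1$.

\begin{theoremIntro}[Theorem~\ref{thm:main}]
Let $G$ be any nontrivial finite group and let $m\ge|G|-1$. Then $P$ has a system of parameters of degree $m$ and class $V$ if and only if
\[
\dim F^H<\langle V,\lambda^m\rangle_H\qquad\text{for every $(H,\lambda)$-twisted face $F$.}
\]
In particular, $P$ has a system of parameters of degree $|G|-1$ and class $\rho$ if and only if it has no obstructing face.
\end{theoremIntro}

The same criterion holds in degree one if the edges of $P$ are long enough (Theorem~\ref{thm:long}). For an arbitrary polytope in degree one, linear dependences among the points of a $G$-orbit create further obstructions, and we determine all of them. The $G$-orbits that meet the torus of a face span submodules, and these sweep out subvarieties of a product of Grassmannians, which we call the \emph{orbit families} of the face.

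\begin{theoremIntro}[Theorem~\ref{thm:linear}]
For any $G$ and $P$, there is an l.s.o.p.\ of class $V$ if and only if an explicit Schubert class $e_V$ vanishes on every orbit family of every face. For abelian $G$, this amounts to one dimension inequality for each set of characters of $G$.
\end{theoremIntro}

Unlike the first criterion, this one involves polynomial equations and not just lattices. The counterexamples are constructed in Section~\ref{sec:examples}, and the criteria are proved in Section~\ref{sec:proofs}. In Section~\ref{sec:refine} we lower the degree bound for non-cyclic abelian groups and prove the following statement, which settles the part of \cite[Question~4.33]{Sta23} left open in \cite{Cla26}.

\begin{theoremIntro}[Corollary~\ref{cor:question}]
Suppose that the toric face ring of an invariant lattice subdivision of $P$ has an l.s.o.p.\ of class $\rho$. If $|G|=2$, then so does $S_P$. If $|G|=3$, this fails for a polytope of dimension four.
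\end{theoremIntro}

\section{Setup}\label{sec:setup}

\subsection{Equivariant Ehrhart theory}

Let $L\cong\ZZ^{n+1}$ be a lattice with a surjective homomorphism $\hgt\colon L\to\ZZ$, and let $G\subseteq\GL(L)$ be a nontrivial finite group preserving $\hgt$. Put $\rho=L\otimes\CC$. Let $P\subseteq\{\hgt=1\}$ be a $G$-invariant lattice polytope of dimension $n$. Faces are nonempty, and $P$ counts as a face. For a face $F$, write $M_F$ for the subgroup generated by $F\cap L$.

The Ehrhart ring $S_P=\CC[\RR_{\ge0}P\cap L]$ is graded by height, and $G$ acts on it by $g\cdot x^u=x^{gu}$. Its graded character is denoted $\EES(t)$, and
\[
\varphi[t]=\det(I-t\rho)\EES(t).
\]
A series is \emph{effective} if all its coefficients are characters of representations. We regard a dilate $mP$ as a polytope of height one in the lattice $\hgt^{-1}(m\ZZ)$. This leaves $\rho$ unchanged, and $S_{mP}$ is the $m$-th Veronese subring of $S_P$.

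For $m\ge1$, let $A_m$ be the set of sums of $m$ lattice points of $P$, and let $R_m\subseteq(S_P)_m$ be the span of the $x^u$ with $u\in A_m$. Thus $R_1=(S_P)_1$. Throughout, $V$ is a representation of $G$ of dimension $n+1$. A \emph{system of parameters of degree $m$ and class $V$} is a $G$-stable subspace $\Theta\subseteq R_m$ with $\Theta\cong V$ and $\dim_\CC S_P/(\Theta)<\infty$. Since $S_P$ is Cohen--Macaulay \cite{Hoc72}, it is then free over $\Sym\Theta$, so
\begin{equation}\label{eq:character}
\text{the graded character of } S_P/(\Theta) \text{ is } \det(I-t^mV)\EES(t).
\end{equation}
See \cite[Lemma~4.8]{Sta23}.

\subsection{The toric cone and admissible maps}\label{sec:cone}

Identify $R_m^*$ with the space of functions $y\colon A_m\to\CC$, and let $Y_m\subseteq R_m^*$ be the image of $\Spec S_P$. The map $\Spec S_P\to R_m^*$ is finite, because $R_m$ contains $x^{mv}$ for each vertex $v$. So $Y_m$ is a closed $G$-stable cone, and only the vertex of $\Spec S_P$ maps to $0$. The orbit--face correspondence \cite[Chapter~3]{CLS} gives
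\[
Y_m=\{0\}\sqcup\bigsqcup_F\TT_F .
\]
Here $F$ runs over the faces of $P$, and $\TT_F$ consists of the functions that vanish outside $mF$ and agree on $A_m\cap mF$ with a character of the lattice generated by that set. We write $Y=Y_1$. We will often use that characters of a sublattice extend to the whole lattice, since $\CC^*$ is divisible.

For a representation $E$ of $G$, a subgroup $H$ and a character $\lambda\colon H\to\CC^*$, put
\[
E^*_{H,\lambda}=\{y\in E^*: y(hw)=\lambda(h)y(w)\text{ for all }h\in H,\ w\in E\}.
\]
Its dimension is the multiplicity $\langle E,\lambda\rangle_H$ of $\lambda$ in $E|_H$. Put $Z_m(H,\lambda)=Y_m\cap(R_m^*)_{H,\lambda}$. For $y\in Y_m$, let $U_y$ be the linear span of the orbit $Gy$.

Let $\MH=\Hom_G(R_m^*,V^*)$. We call $\psi\in\MH$ \emph{admissible} if $Y_m\cap\ker\psi=\{0\}$.

\begin{lemma}[Admissible maps]\label{lem:adm}
The following hold.
\begin{enumerate}[label=(\alph*)]
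\item A system of parameters of degree $m$ and class $V$ exists if and only if some $\psi\in\MH$ is admissible. The admissible maps form a Zariski open subset of $\MH$.
\item If an admissible map sends a closed subcone $Z\subseteq Y_m$ into a subspace $E\subseteq V^*$, then $\dim Z\le\dim E$.
\item Suppose that $\PP(Y_m)$ is a finite union of locally closed sets $Z_j$ such that, for each $[y]\in Z_j$, the condition $\psi(y)=0$ has codimension greater than $\dim Z_j$ in $\MH$. Then a general $\psi$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\Theta$ be the image of the transpose $V\to R_m$ of $\psi$. By the Nullstellensatz, $S_P/(\Theta)$ is finite-dimensional exactly when $\psi$ is admissible. In that case $\dim\Theta\ge\dim S_P=n+1$, so $\Theta\cong V$. The non-admissible maps form the image in $\MH$ of the incidence variety $\{([y],\psi):\psi(y)=0\}\subseteq\PP(Y_m)\times\MH$. This image is closed because $\PP(Y_m)$ is projective.

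(b) Fewer than $\dim Z$ linear forms always have a common nonzero zero on $Z$.

(c) Over each $Z_j$ the incidence variety has dimension less than $\dim\MH$.
\end{proof}

\section{Stapledon's hierarchy}\label{sec:known}

Stapledon \cite[Theorem~1.4 and Question~4.33]{Sta23} considers the following conditions, which we number as in \cite[Section~3]{Cla26}:
\begin{enumerate}[nosep]
\item[(1)] some regular lattice triangulation of $P$ is $G$-invariant;
\item[(2)] some $G$-invariant Laurent polynomial is nondegenerate with respect to $P$;
\item[(3)] $S_P$ has an l.s.o.p.\ of class $\rho$;
\item[(3$'$)] for some $G$-invariant lattice subdivision $\MS$ of $P$, the toric face ring $S_\MS$ has an l.s.o.p.\ of class $\rho$;
\item[(4)] $\varphi[t]$ is effective;
\item[(5)] $\varphi[t]$ is a polynomial.
\end{enumerate}
Each condition implies the next. The ring $S_\MS$ has the same monomial basis as $S_P$. In it, $x^ux^v=x^{u+v}$ if $u$ and $v$ lie in the cone over a common cell, and $x^ux^v=0$ otherwise.

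Counterexamples to $(5)\Rightarrow(4)$ are due to Chalmers \cite{Cha26}, Ziegler \cite{Zie26} and Clarke \cite{Cla26}. Clarke also disproved $(4)\Rightarrow(3')$ \cite[Corollary~8.4]{Cla26}, and left the relation between (3) and (3$'$) open.

\subsection{Known cases and related methods}

Conditions (1)--(5) are equivalent for polygons \cite[Proposition~3.25]{Sta23}, and they all hold for $mP$ when $|G|$ divides $m$ \cite[Theorem~1.5]{Sta23}. D'Al\`i and Delucchi \cite{DD} study parameters of trivial class for translative actions. The closest work to ours is Clarke's exact criterion for (3) when $|G|=2$. His proof computes the base loci of the invariant and anti-invariant linear forms one torus at a time \cite[Lemma~7.3]{Cla26}. Our Lemmas~\ref{lem:twisted} and \ref{lem:loci} extend that computation.

Several other ingredients are borrowed. The interpolation of homogeneous covariants along an orbit, as in Proposition~\ref{prop:indep} and Lemma~\ref{lem:veronese}, appears in work of Kraft and Schwarz \cite[Section~5]{KS}. Counting the zeros of equivariant polynomial maps by isotropy type is used by Fukaya and Ono \cite{FO}. Our inequalities for abelian groups are of the kind that governs the positivity of multidegrees \cite{CCLMZ}. The use of joins to build counterexamples follows Ziegler, and the prism in Example~\ref{ex:S3} is a facet of Chalmers' polytope; both examples are described in \cite[Section~9]{Cla26}.

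\section{Criteria for a system of parameters}\label{sec:main}

\begin{definition}[Twisted and obstructing faces]\label{def:twisted}
Let $H\le G$ and let $\lambda\colon H\to\CC^*$ be a character. A face $F$ is \emph{$(H,\lambda)$-twisted} if it is $H$-invariant and there is a homomorphism $\chi\colon M_F\to\CC^*$ with
\[
\chi(hu)=\lambda(h)\chi(u)\qquad\text{for all }h\in H\text{ and }u\in F\cap L.
\]
It is \emph{obstructing} if it is $(H,\lambda)$-twisted for some pair with $\dim F^H\ge\langle\rho,\lambda\rangle_H$.
\end{definition}

The barycentre of an $H$-invariant face is a fixed point in its relative interior, so
\begin{equation}\label{eq:fixed}
\dim F^H+1=\dim(\Span_\RR F)^H.
\end{equation}
Hence the trivial character never makes a face obstructing. The next lemma shows that being twisted is a matter of integer linear algebra.

\begin{lemma}\label{lem:twisted}
Let $F$ be an $H$-invariant face.
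\begin{enumerate}[label=(\alph*)]
\item The face $F$ is $(H,\lambda)$-twisted if and only if $\prod_i\lambda(h_i)^{c_i}=1$ for every integer relation $\sum_ic_i(h_iu_i-u_i)=0$ with $h_i\in H$ and $u_i\in F\cap L$. In particular, these characters $\lambda$ form a group.
\item If $H=\langle g\rangle$, then $F$ is $(H,\lambda)$-twisted if and only if $\lambda(g)^{\hgt(v)}=1$ for every $g$-fixed $v\in M_F$.
\end{enumerate}
\end{lemma}

\begin{proof}
The condition in (a) says that $hu-u\mapsto\lambda(h)$ defines a character of the sublattice generated by these differences. Any such character extends to $M_F$. In (b) it is enough to impose the defining equation for $h=g$, where it reads $\chi\circ(g-1)=\lambda(g)^{\hgt}$ on $M_F$. This has a solution $\chi$ exactly when the right side is trivial on the kernel of $g-1$.
\end{proof}

If $G=\langle\sigma\rangle$ has order two, part (b) shows that the faces twisted by the sign character are the $\sigma$-odd faces of \cite[Definition~4.1]{Cla26}. So the two notions of obstructing face agree, and Clarke's theorem is the case $|G|=2$, $m=1$, $V=\rho$ of our main result. The three theorems of this section are proved in Section~\ref{sec:proofs}.

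\begin{theorem}[The face criterion]\label{thm:main}
Let $m\ge|G|-1$. Then $P$ has a system of parameters of degree $m$ and class $V$ if and only if
\begin{equation}\label{eq:crit}
\dim F^H<\langle V,\lambda^m\rangle_H\qquad\text{for every pair $(H,\lambda)$ and every $(H,\lambda)$-twisted face $F$.}
\end{equation}
If moreover $m$ is coprime to $|G|$, for instance if $m=|G|-1$, then a system $\Theta$ of degree $m$ and class $\rho$ exists if and only if $P$ has no obstructing face. In that case
\[
\varphi[t]\,\frac{\det(I-t^m\rho)}{\det(I-t\rho)}
\]
is the graded character of $S_P/(\Theta)$, and hence is an effective polynomial.
\end{theorem}

\begin{theorem}[Polytopes with long edges]\label{thm:long}
Suppose that one of the following holds:
\begin{enumerate}[label=(\roman*),nosep]
\item $n\ge2$ and every edge of $P$ has lattice length at least $|G|+n-3$;
\item $P$ is smooth and every edge has lattice length at least $|G|-1$;
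\item $P=kQ$, where $k\ge|G|-1$ and $Q$ is a $G$-invariant lattice polytope whose Ehrhart ring is generated in degree one.
\end{enumerate}
Then $P$ has an l.s.o.p.\ of class $V$ if and only if \eqref{eq:crit} holds with $m=1$. In particular, it has an l.s.o.p.\ of class $\rho$ if and only if it has no obstructing face, and then $\varphi[t]$ is effective.
\end{theorem}

The following consequence extends the last claim of \cite[Proposition~6.5]{Cla26}.

\begin{corollary}[Dilates]\label{cor:dilate}
If $P$ has no obstructing face, then for every $m\ge|G|-1$ the dilate $mP$ has an l.s.o.p.\ of class $\rho$, and its equivariant $H^*$-series is effective.
\end{corollary}

\begin{proof}
An $(H,\lambda)$-twisted face is also $(H,\lambda^m)$-twisted, so \eqref{eq:crit} holds for $V=\rho$. Theorem~\ref{thm:main} gives $\Theta\subseteq R_m\subseteq(S_{mP})_1$. The quotient $S_{mP}/(\Theta)$ is a Veronese subring of $S_P/(\Theta)$, so it is finite-dimensional. Now apply \eqref{eq:character} to $mP$.
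\end{proof}

\medskip\noindent\textbf{Degree one in general.}
Let $\tau_1,\dots,\tau_s$ be the irreducible representations of $G$. Write $R_1^*=\bigoplus_i\tau_i\otimes W_i$ and $V^*=\bigoplus_i\tau_i^{\oplus v_i}$. A submodule of $R_1^*$ is the same as a choice of a subspace in each $W_i$. So the submodules are parametrised by the disjoint union $\Gr$ of the products $\prod_i\Gr(r_i,W_i)$. Let $\MU_i$ be the tautological subbundle on the $i$-th factor, and on each product put
\[
e_V=\prod_i c_{r_i}(\MU_i^\vee)^{v_i}.
\]
This is the product of the Schubert classes of the $r_i\times v_i$ rectangles.

A point $y\in R_1^*$ is a tuple of linear maps $\tau_i^*\to W_i$, and $U_y$ corresponds to the tuple of their images. Thus $y\mapsto U_y$ is a morphism on each locus where the ranks are constant, and
\[
\Gamma_F=\{U_y:y\in\TT_F\}\subseteq\Gr
\]
is constructible for every face $F$. The \emph{orbit families} of $F$ are the irreducible components of the closure of $\Gamma_F$. They are finite in number and do not depend on $V$.

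If $G$ is abelian with character group $\widehat G$, we also define, for $S\subseteq\widehat G$,
\[
Z(S)=\Big\{y\in Y:\ \sum_{g\in G}\mu(g)^{-1}y(gu)=0\ \text{ for all }\mu\notin S\text{ and }u\in P\cap L\Big\}.
\]

\begin{theorem}[The criterion in degree one]\label{thm:linear}
Let $G$ and $P$ be arbitrary.
\begin{enumerate}[label=(\alph*)]
\item There is an l.s.o.p.\ of class $V$ if and only if $e_V\cap[B]=0$ in the Chow group of $\Gr$ for every orbit family $B$ of every face of $P$.
\item If $G$ is abelian, there is an l.s.o.p.\ of class $V$ if and only if
\[
\dim Z(S)\le\sum_{\mu\in S}\langle V,\mu\rangle_G\qquad\text{for every }S\subseteq\widehat G.
\]
\end{enumerate}
\end{theorem}

In part (b), the set $S=\{\mu:\mu|_H=\lambda\}$ gives $Z(S)=Z_1(H,\lambda)$. So, by Lemma~\ref{lem:loci}, the face criterion consists of the inequalities in which $S$ is a coset of a subgroup of $\widehat G$. Every nonempty subset of $\widehat G$ is a coset only when $|G|\le2$.

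\section{Examples and counterexamples}\label{sec:examples}

The three examples of this section prove the following theorem. They are not used in Section~\ref{sec:proofs}.

\begin{theorem}[Sharpness]\label{thm:sharp}
In each of the following cases, $G$ acts faithfully on a lattice polytope that has no obstructing face and has the stated property.
\begin{enumerate}[label=(\alph*)]
\item If $|G|$ is an odd prime: there is no system of parameters of class $\rho$ in any degree $m\le|G|-2$.
\item If $G$ is any finite group of order at least three: there is no l.s.o.p.\ of class $\rho$.
\item If $G=S_3$: the series $\varphi[t]$ is not effective.
\end{enumerate}
\end{theorem}

Define the \emph{excess} of $P$ at $(H,\lambda)$ by
\[
\delta_P(H,\lambda)=\dim Z_1(H,\lambda)-\langle\rho,\lambda\rangle_H .
\]
By Lemma~\ref{lem:loci}, $P$ has no obstructing face exactly when $\delta_P(H,\lambda)\le0$ for all pairs with $\lambda\ne1$.

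\medskip\noindent\textbf{Products and joins.}
The product $P\times P'$ lies in the lattice $\{(u,u'):\hgt u=\hgt u'\}$. It has natural representation $\rho+\rho'-1$ and cone $\{y\otimes y':y\in Y,\ y'\in Y'\}$. The join $P*P'$ is the convex hull of $P$ and $P'$ in $L\oplus L'$, where the heights are added. It has Ehrhart ring $S_P\otimes S_{P'}$, natural representation $\rho\oplus\rho'$ and cone $Y\times Y'$. So under joins the excess is additive and $\varphi[t]$ is multiplicative.

\medskip\noindent\textbf{Two simplices.}
For a finite $G$-set $\Omega$, let $\Delta_\Omega$ be the standard simplex in $\ZZ^\Omega$. Its cone is $\CC^\Omega$. We write $\Delta^k$ for the standard $k$-simplex with trivial action.

Let $\Sigma$ be the simplex $\Delta_G$ in the finer lattice $\ZZ^G+\ZZ o$, where $o=\frac1{|G|}\sum_ge_g$. Each lattice point of the cone over $\Sigma$ is uniquely the sum of a nonnegative integer vector and some $jo$ with $0\le j<|G|$. Hence
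\[
S_\Sigma=\CC[x_g\ (g\in G),\,z]\Big/\Big(z^{|G|}-\prod_gx_g\Big),\qquad \rho_\Sigma=\CC^G,\qquad\varphi_\Sigma[t]=1+t+\dots+t^{|G|-1}.
\]
If $\lambda\ne1$, then $Z_1(H,\lambda)$ consists of the points $(x,0)$ such that $x$ lies in the $[G:H]$-dimensional space $(\CC^G)_{H,\lambda}$ and has a zero coordinate. This is a union of hyperplanes in that space, so
\begin{equation}\label{eq:slack}
\delta_\Sigma(H,\lambda)=-1\qquad\text{whenever }\lambda\ne1.
\end{equation}

\begin{example}[Prime order]\label{ex:prime}
Let $G=\ZZ/r$ for an odd prime $r$, and let $P=\Sigma\times\Delta^{r-1}$. Then $\rho$ is the sum of $r$ trivial characters and the $r-1$ nontrivial characters. For $\lambda\ne1$, the locus $Z_1(G,\lambda)$ is $\{0\}$ for $\Sigma$, and hence also for $P$. So no face is twisted by a nontrivial character, and none is obstructing.

Let $1\le m\le r-2$ and choose $a$ with $ma\equiv1\pmod r$. Let $\zeta$ be a primitive $r$-th root of unity and put $w_j=(\zeta^{jg})_{g\in G}$. The vector $x=w_a-w_{a+1}$ has $x_0=0$. Therefore $Y$ contains the $r$-dimensional linear space
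\[
\Pi=\{(x,0)\otimes s:s\in\CC^r\}.
\]
Let $f\in(S_\Sigma)_m$ be invariant, and view it as a form of degree $m$ on $\CC^G\oplus\CC$. Write
\[
f(\alpha w_a+\beta w_{a+1},\,0)=\sum_{j=0}^mc_j\alpha^{m-j}\beta^j.
\]
This polynomial is unchanged by $(\alpha,\beta)\mapsto(\zeta^a\alpha,\zeta^{a+1}\beta)$, which multiplies the $j$-th term by $\zeta^{1+j}\ne1$. So every $c_j$ is zero. It follows that all invariant elements of $R_m$ vanish on $\Pi$.

A copy of $\rho$ in $R_m$ is spanned by invariants and $r-1$ further forms. These further forms have a common nonzero zero on $\Pi$. So there is no system of parameters of degree $m$ and class $\rho$, which proves Theorem~\ref{thm:sharp}(a). Since $S_P$ is generated in degree one, $mP$ has no l.s.o.p.\ of class $\rho$ either. Thus the bound in Corollary~\ref{cor:dilate} is also optimal for these groups.
\end{example}

\begin{example}[Composite order]\label{ex:composite}
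Let $|G|$ be composite. Then $G$ has a subgroup $K$ of prime order with $N_G(K)\ne K$. Indeed, if $|G|$ is a prime power, we take $K$ central. Otherwise there are subgroups of distinct prime orders $p$ and $p'$. If both were self-normalising, their conjugates would contain $|G|(1-\frac1p)+|G|(1-\frac1{p'})>|G|$ non-identity elements.

Fix a nontrivial character $\lambda$ of $K$ and put $k=[G:K]$. The action of $K$ on $G/K$ has $f=[N_G(K):K]\ge2$ fixed points and some number $b$ of free orbits. Let $\Omega$ be the disjoint union of two copies of $G/K$, and put
\[
P_0=\Delta_G\times\Delta_\Omega,\qquad P=P_0*\underbrace{\Sigma*\dots*\Sigma}_{\dim P_0+1}.
\]
Every excess of $P_0$ is at most $\dim P_0+1$. So $P$ has no obstructing face, by \eqref{eq:slack}.

For a representation $E$, put $D(E)=E^*_{K,\lambda}\oplus E^*_{G,1}$. Every $G$-map $R_1^*\to\rho^*$ sends $D(R_1)$ into $D(\rho)$. By Lemma~\ref{lem:adm}(b), an l.s.o.p.\ of class $\rho$ can exist only if the number
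\[
\epsilon=\dim\big(Y\cap D(R_1)\big)-\dim D(\rho)
\]
is at most zero. This number is additive under joins, so we compute it for each factor.

For $\Sigma$, the coordinate $z$ is invariant, so $Y\cap D(R_1)$ is the hypersurface $z^{|G|}=\prod_gx_g$ in $D(\CC^G)\oplus\CC$. Hence $\epsilon(\Sigma)=0$.

For $P_0$, the set $Y\cap D(R_1)$ contains every $x\otimes x'$ with $x\in(\CC^G)_{K,\lambda}$ and $x'\in(\CC^\Omega)_{K,1}$. These tensors form a cone of dimension $k+2(f+b)-1$. The natural representation of $P_0$ is $\rho_0=\CC^G+\CC^\Omega-1$, so $\dim D(\rho_0)=(k+2b)+2$. Hence
\[
\epsilon(P)=\epsilon(P_0)\ge2f-3>0,
\]
and $P$ has no l.s.o.p.\ of class $\rho$. Together with Example~\ref{ex:prime}, this proves Theorem~\ref{thm:sharp}(b).
\end{example}

\begin{example}[A non-abelian obstruction]\label{ex:S3}
Let $G=S_3$ act on $\Omega=\{1,2,3\}$, and write $\pi=\CC^\Omega=1+\tau$. Let $Q=\Delta_\Omega\times\Delta^1$ be the triangular prism, and consider the $9$-dimensional polytope $P=Q*\Sigma$. The cone of $Q$ is $\{x\otimes s:x\in\CC^3,\ s\in\CC^2\}$, and $\rho_Q=\pi+1$. So $\delta_Q\le1$, and by \eqref{eq:slack} the polytope $P$ has no obstructing face.

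The degree $j$ part of $S_Q$ is $(j+1)\Sym^j\pi$. Fix $g\in G$ and let $d(t)=\det(I-tg)$ on $\CC^3$. Then
\[
\varphi_Q[t](g)=(1-t)\,d(t)\Big(\frac t{d(t)}\Big)'=(1-t)\Big(1+\sum_{j\ge1}\pi(g^j)t^j\Big).
\]
Multiplying by $\varphi_\Sigma[t]=(1-t^6)/(1-t)$ gives
\[
\varphi_P[t](g)=1+\sum_{j=1}^5\pi(g^j)t^j+2t^6.
\]
The coefficient of $t^2$ takes the values $3,3,0$ on elements of order $1,2,3$. So it equals $2+\tau-\mathrm{sgn}$, which is not effective. This proves Theorem~\ref{thm:sharp}(c).

Theorem~\ref{thm:linear}(a) locates the obstruction. The representation $\tau$ occurs four times in $R_1^*$, so its copies form a component $\PP^3$ of $\Gr$. Each copy is the image of a map $v\mapsto(v\otimes s,\iota(v),0)$, with $s\in\CC^2$ and $\iota\in\Hom_G(\tau,\CC^G)$. Since $\dim\tau=2$, some $v\ne0$ makes a coordinate of $\iota(v)$ vanish, and the image of this $v$ lies in $Y$. So the finitely many sets $\Gamma_F$ cover $\PP^3$, and $\PP^3$ is an orbit family. As $\tau$ occurs three times in $\rho$, the class $e_\rho$ is the class of a point of $\PP^3$, which is nonzero.

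In contrast, the inequalities of Theorem~\ref{thm:linear}(b) all hold if characters are replaced by irreducible representations. To see this, let $S$ be a nonempty set of irreducible representations, and write $E_S$ for the sum of the corresponding isotypic components of $E$. If $1\in S$, then $\dim(Y\cap(R_1^*)_S)-\dim\rho_S$ is zero for both $Q$ and $\Sigma$. If $1\notin S$, it is at most $1$ for $Q$ and equals $-1$ for $\Sigma$. So part (b) does not extend in this form to non-abelian groups.
\end{example}

\section{Proofs of the criteria}\label{sec:proofs}

\subsection{Preliminaries on twisted loci}

\begin{lemma}[Twisted loci]\label{lem:loci}
Let $m\ge1$, let $\mu$ be a character of $H\le G$, and let $F$ be a face. Then $Z_m(H,\mu)\cap\TT_F$ is nonempty if and only if $F$ is $(H,\lambda)$-twisted for some $\lambda$ with $\lambda^m=\mu$. In that case it has dimension $\dim F^H+1$.
\end{lemma}

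\begin{proof}
Since $F$ is a face, $A_m\cap mF$ is the set of sums of $m$ lattice points of $F$. So if $F$ is $(H,\lambda)$-twisted, the character $\chi$ of Definition~\ref{def:twisted} defines a point of $Z_m(H,\lambda^m)\cap\TT_F$.

Conversely, let $y\in Z_m(H,\mu)\cap\TT_F$. Its support $A_m\cap mF$ is $H$-invariant, and hence so is $F$. Extend the character defining $y$ to a character $\chi$ of $M_F$. For each $h\in H$, the character $\chi_h(w)=\chi(hw-w)$ takes the constant value $\mu(h)$ on $A_m\cap mF$. Comparing its values at $u+(m-1)v$ and $mv$ shows that $\chi_h(u)=\chi_h(v)$ for all $u,v\in F\cap L$. Call this common value $\lambda(h)$. Then $\lambda^m=\mu$, and $\lambda$ is a character because
\[
\lambda(hh')\chi(u)=\chi(hh'u)=\lambda(h)\chi(h'u)=\lambda(h)\lambda(h')\chi(u).
\]
So $F$ is $(H,\lambda)$-twisted.

A nonempty intersection $Z_m(H,\mu)\cap\TT_F$ is a coset of the group of $H$-invariant characters of the lattice generated by $A_m\cap mF$. The dimension of this group is the rank of the $H$-coinvariants of that lattice, which is $\dim(\Span_\RR F)^H$. Now apply \eqref{eq:fixed}.
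\end{proof}

\subsection{Main proof}

We say that $Y_m$ has \emph{independent orbits} if, for every nonzero $y\in Y_m$, the distinct lines among the $\CC gy$ with $g\in G$ are linearly independent.

\begin{proposition}\label{prop:indep}
Let $m\ge1$. If a system of parameters of degree $m$ and class $V$ exists, then \eqref{eq:crit} holds. The converse is true if $Y_m$ has independent orbits.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:loci}, condition \eqref{eq:crit} is equivalent to
\begin{equation}\label{eq:dim}
\dim Z_m(H,\mu)\le\langle V,\mu\rangle_H\qquad\text{for all pairs }(H,\mu).
\end{equation}
Every $\psi\in\MH$ sends $Z_m(H,\mu)$ into $V^*_{H,\mu}$. So \eqref{eq:dim} is necessary, by Lemma~\ref{lem:adm}(a) and (b).

Now assume \eqref{eq:dim} and that $Y_m$ has independent orbits. Let $Z^\circ(H,\mu)$ be the open subset of $\PP(Z_m(H,\mu))$ consisting of the lines whose stabiliser is exactly $H$. These finitely many sets partition $\PP(Y_m)$.

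Take $[y]\in Z^\circ(H,\mu)$. By independence,
\[
U_y=\bigoplus_{gH\in G/H}\CC gy
\]
is induced from the $H$-module $\CC y$. For any $v\in V^*_{H,\mu}$, the rule $y\mapsto v$ defines an $H$-map $\CC y\to V^*$. It extends to a $G$-map on $U_y$ by Frobenius reciprocity, and then to $R_m^*$ by Maschke's theorem. So the evaluation map $\MH\to V^*_{H,\mu}$, $\psi\mapsto\psi(y)$, is surjective. The condition $\psi(y)=0$ therefore has codimension
\[
\langle V,\mu\rangle_H\ \ge\ \dim Z_m(H,\mu)\ >\ \dim Z^\circ(H,\mu).
\]
By Lemma~\ref{lem:adm}(c), a general $\psi$ is admissible.
\end{proof}

\begin{lemma}\label{lem:veronese}
If $m\ge|G|-1$, then $Y_m$ has independent orbits.
\end{lemma}

\begin{proof}
Let $\xi_1,\dots,\xi_k\in\Spec S_P$, with $k\le|G|$, be points whose images in $Y_m$ span distinct lines. The space $R_m$ is spanned by products of elements of $R_1$. So the images of these points in $Y_1$ are nonzero and pairwise non-proportional.

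Fix $i$. Choose $\ell\in R_1$ that does not vanish at $\xi_i$. For each $j\ne i$, choose $\ell_j\in R_1$ that vanishes at $\xi_j$ but not at $\xi_i$. Then $\ell^{\,m-k+1}\prod_{j\ne i}\ell_j$ lies in $R_m$ and vanishes at all of the points except $\xi_i$. Hence the $k$ images in $R_m^*$ are linearly independent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first claim follows from Proposition~\ref{prop:indep} and Lemma~\ref{lem:veronese}. Suppose that $m$ is coprime to $|G|$. For fixed $H$ and an $H$-invariant face $F$, the map $\lambda\mapsto\lambda^m$ permutes the group of characters in Lemma~\ref{lem:twisted}(a). So for $V=\rho$, condition \eqref{eq:crit} says exactly that no face is obstructing. The last claim is \eqref{eq:character}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
By Proposition~\ref{prop:indep} and \eqref{eq:character}, it is enough to show that $Y_1$ has independent orbits. In case (iii), the cone $Y_1$ of $P$ is the cone $Y_k$ of $Q$, and Lemma~\ref{lem:veronese} applies.

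For the other cases, let $\mathcal L$ be the ample line bundle on $X=\Proj S_P$ defined by $P$. Then $H^0(X,\mathcal L)=R_1$, and the degrees of $\mathcal L$ on the torus-invariant curves are the lattice lengths of the edges. Gonz\'alez and Zhu \cite{GZ} prove that a line bundle on a projective toric variety of dimension $n\ge2$ is $k$-jet ample if all these degrees are at least $k+n-2$. Di Rocco \cite{DR} proves that degrees at least $k$ suffice when the variety is smooth.

So in cases (i) and (ii), $\mathcal L$ is $(|G|-1)$-jet ample. In particular, any set of at most $|G|$ distinct points of $X$ imposes independent conditions on $R_1$. Distinct lines of $Y_1$ lift to distinct points of $X$, so $Y_1$ has independent orbits.
\end{proof}

\subsection{Degree one}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
(a) Let $\mathcal E$ be the vector bundle on $\Gr$ whose fibre at $U$ is $\Hom_G(U,V^*)$. By Schur's lemma, $\mathcal E\cong\bigoplus_i(\MU_i^\vee)^{\oplus v_i}$, so its top Chern class is $e_V$. Each $\psi\in\MH$ gives a section $s_\psi\colon U\mapsto\psi|_U$, and these sections generate $\mathcal E$ by Maschke's theorem. Since $\psi$ is equivariant, $\psi(y)=0$ if and only if $s_\psi(U_y)=0$. So $\psi$ is admissible exactly when $s_\psi$ has no zero on any of the sets $\Gamma_F$.

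Let $B$ be an orbit family of $F$, and let $e$ be the rank of $\mathcal E$ on $B$. As $\Gamma_F$ is constructible, it contains a dense open subset $B^\circ$ of $B$. For any closed subset $C\subseteq B$, the pairs $(U,\psi)\in C\times\MH$ with $s_\psi(U)=0$ form a vector bundle of rank $\dim\MH-e$ over $C$. Hence for general $\psi$ the zero locus of $s_\psi$ on $C$ is empty or has dimension at most $\dim C-e$.

We apply this to $C=B$ and to $C=B\setminus B^\circ$. Every component of the zero locus on $B$ has dimension at least $\dim B-e$. So, for general $\psi$, every component has exactly that dimension and meets $B^\circ$. By \cite[Proposition~14.1]{Ful}, when the zero locus has the expected dimension, the class $e_V\cap[B]$ is represented by a combination of its components with positive coefficients. A nonzero effective cycle on $\Gr$ has positive degree, so its class is nonzero. Thus, for general $\psi$:
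\begin{itemize}[nosep]
\item if $e_V\cap[B]=0$, then $s_\psi$ has no zero on $B$;
\item if $e_V\cap[B]\ne0$, then $s_\psi$ has a zero on $B^\circ\subseteq\Gamma_F$.
\end{itemize}
If the class vanishes for each of the finitely many orbit families, then a general $\psi$ is admissible. Otherwise a general $\psi$ is not admissible. The admissible maps form an open set, so in that case there are none.

(b) The set $Z(S)$ consists of the $y\in Y$ that vanish on the $\mu$-eigenspace of $R_1$ for every $\mu\notin S$. Each $\psi\in\MH$ sends it into the corresponding subspace of $V^*$, which has dimension $\sum_{\mu\in S}\langle V,\mu\rangle_G$. So the inequalities are necessary, by Lemma~\ref{lem:adm}(b).

Conversely, assume the inequalities. Partition $\PP(Y)$ according to the set $S$ of characters $\mu$ such that $y$ is nonzero on the $\mu$-eigenspace of $R_1$. The piece indexed by $S$ is open in $\PP(Z(S))$. A map $\psi$ is a tuple of arbitrary linear maps between corresponding eigenspaces. So for $[y]$ in this piece, the condition $\psi(y)=0$ has codimension $\sum_{\mu\in S}\langle V,\mu\rangle_G>\dim\PP(Z(S))$. Lemma~\ref{lem:adm}(c) completes the proof.
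\end{proof}

\section{Refinements and questions}\label{sec:refine}

\subsection{Obstructing faces and subdivisions}

\begin{proposition}\label{prop:hierarchy}
If $P$ satisfies {\rm(3$'$)}, then it has no obstructing face. If $P$ has no obstructing face, then $\varphi[t]$ is a polynomial.
\end{proposition}

\begin{proof}
Let $\Theta\cong\rho$ be an l.s.o.p.\ of $S_\MS$, and let $F$ be an $(H,\lambda)$-twisted face. The relative interior of some cell $C\subseteq F$ of $\MS$ meets $F^H$ in a set of dimension $\dim F^H$. This cell has an $H$-fixed point in its relative interior, so it is $H$-invariant, and $\dim C^H=\dim F^H$. Restricting $\chi$ shows that $C$ is $(H,\lambda)$-twisted.

Sending the monomials outside the cone over $C$ to zero defines an $H$-equivariant ring surjection $S_\MS\to S_C$; compare \cite[Proposition~8.3]{Cla26}. So the image of $\Theta$ has no common nonzero zero on the toric cone of $C$. The proof of Lemma~\ref{lem:loci} does not use faithfulness of the action. It shows that the locus $Z_1(H,\lambda)$ of $C$ has dimension at least $\dim C^H+1$. The transpose of $\Theta\to(S_C)_1$ sends this locus into $\Theta^*_{H,\lambda}$. As in Lemma~\ref{lem:adm}(b), we obtain $\dim F^H+1\le\langle\rho,\lambda\rangle_H$. This proves the first claim.

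For the second claim, take $m=|G|-1$ and $g\in G$. The characteristic polynomial of $g$ is rational, so its multiset of eigenvalues $\zeta$ is preserved by $\zeta\mapsto\zeta^m$. By Theorem~\ref{thm:main},
\[
\varphi[t](g)\prod_\zeta\big(1+\zeta t+\dots+(\zeta t)^{m-1}\big)
\]
is a polynomial. The product does not vanish at any $|G|$-th root of unity, because $m$ is coprime to $|G|$. On the other hand, $\EES(t)(g)$ is the Ehrhart series of the fixed polytope $P^g$. This polytope is the image of $P$ under averaging over $\langle g\rangle$, so its denominator divides $|G|$. Hence every pole of $\varphi[t](g)$ is a $|G|$-th root of unity, and so there are no poles.
\end{proof}

The absence of obstructing faces neither implies nor follows from effectiveness, by Example~\ref{ex:S3} and \cite[Example~5.3]{Cla26}.

\begin{corollary}[Stapledon's question]\label{cor:question}
Conditions {\rm(3)} and {\rm(3$'$)} are equivalent if $|G|=2$, and also for the polytopes in Theorem~\ref{thm:long}. For $G=\ZZ/3$, the $4$-dimensional polytope $\Sigma\times\Delta^2$ has an invariant lattice triangulation and satisfies {\rm(3$'$)}, but does not satisfy {\rm(3)}.
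\end{corollary}

\begin{proof}
The first claim follows from Proposition~\ref{prop:hierarchy} and Theorems~\ref{thm:main} and \ref{thm:long}. Example~\ref{ex:prime} shows that $\Sigma\times\Delta^2$ fails (3).

We triangulate this polytope using a locally acyclic orientation, in the sense of Santos \cite{San}. Divide $\Sigma$ into the three triangles with vertices $o,e_i,e_{i+1}$, for $i\in\ZZ/3$, and order the vertices of each by $o<e_i<e_{i+1}$. These orders agree on common edges and are permuted by $G$. Fix an order on the vertices of $\Delta^2$. The staircase triangulations of the three products of ordered triangles then agree on common faces. So they form a $G$-invariant lattice triangulation $\MS$.

For $\ell\in\rho^*$, put $\theta_\ell=\sum_u\ell(u)x^u$, where $u$ runs over the vertices of $\MS$. These forms span a copy of $\rho^*\cong\rho$. Their restrictions to a simplex $C$ of $\MS$ span the vertex monomials of $C$, so their only common zero on $\Spec S_C$ is the vertex of that cone. These cones cover $\Spec S_\MS$. Hence the $\theta_\ell$ form an l.s.o.p.\ of $S_\MS$, and (3$'$) holds.
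\end{proof}

\subsection{The degree bound for abelian groups}

\begin{proposition}\label{prop:abelian}
Let $G=\ZZ/n_1\times\dots\times\ZZ/n_k$, where $n_1\mid\dots\mid n_k$. Then Theorem~\ref{thm:main} and Corollary~\ref{cor:dilate} hold for all $m\ge\sum_i(n_i-1)$.
\end{proposition}

\begin{proof}
It suffices to show that $Y_m$ has independent orbits. Let $y\in Y_m$ be nonzero, and lift it to $\xi\in\Spec S_P$. Let $S$ be the set of $\mu\in\widehat G$ such that some $\mu$-eigenvector in $R_1$ does not vanish at $\xi$. Fix $\mu_0\in S$, and let $D$ be the subgroup generated by $\mu_0^{-1}S$. The common kernel of the characters in $D$ stabilises the line $\CC y$. So the orbit of this line has at most $|D|$ elements.

Klopsch and Lev \cite[Theorem~2.1]{KL} prove that, in an abelian group with invariant factors $d_i$, every element is a product of at most $\sum_i(d_i-1)$ elements of any given generating set. For the subgroup $D$ of $\widehat G\cong G$, this sum is at most $m$. Since $1\in\mu_0^{-1}S$, every element of $\mu_0^mD$ is a product of exactly $m$ elements of $S$. Multiplying the corresponding eigenvectors shows that $y$ is nonzero on $|D|$ different eigenspaces of $R_m$. Hence $\dim U_y\ge|D|$, and the lines in the orbit are independent.
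\end{proof}

\subsection{Questions}

Let $m_0(G)$ be the least positive integer such that, for all $P$ and all $m\ge m_0(G)$, condition \eqref{eq:crit} with $V=\rho$ guarantees a system of parameters of degree $m$ and class $\rho$. We have shown that $m_0(G)\le|G|-1$, that equality holds when $|G|$ is prime, and that $m_0(G)=1$ only when $|G|=2$. Proposition~\ref{prop:abelian} then gives $m_0(\ZZ/2\times\ZZ/2)=2$. We have not determined $m_0(G)$ for other groups.

\begin{question}
What is $m_0(G)$ in general? Is the bound in Proposition~\ref{prop:abelian} always attained?
\end{question}

\begin{question}
Does Theorem~\ref{thm:long}(i) hold with a bound on the edge lengths that is independent of $n$?
\end{question}

\end{document}
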